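\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\na{\nabla}
\def\De{\Delta}
\def\La{\Lambda}
\def\lan{\langle}
\def\ran{\rangle}
\def\dv{\operatorname{div}}

\begin{document}

\title[A short proof of Ding's rigidity theorem]
{A short proof of Ding's rigidity theorem for self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding \cite{D} proved that a proper non-compact self-shrinker with compact boundary is planar if the integral of $|B|^n$ over dyadic annuli tends to zero. We give a short proof in every dimension and codimension (see Theorem \ref{main}). It uses no tangent cones, Carleman estimates or frequency functions: the divergence theorem, applied to one explicit vector field, shows that the mean curvature vanishes near infinity.
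\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers model the singularities of mean curvature flow; see Huisken \cite{H} and Colding-Minicozzi \cite{CM}. Several conditions on the second fundamental form $B$ are known to force a self-shrinker to be flat. Le-Sesum \cite{LS} and Cao-Li \cite{CL} found pointwise conditions, and Ding-Xin \cite{DX} showed that it suffices for $\int|B|^n$ to be small.

Rigidity can also come from the behavior at infinity. Wang \cite{W} proved that a self-shrinking end of codimension one is determined by its asymptotic regular cone, by adapting the Carleman estimates of Escauriaza-Seregin-\v Sver\'ak \cite{ESS}. Bernstein \cite{Be} gave an elliptic proof based on weighted frequency functions, and Khan \cite{Kh} extended that proof to immersions of any codimension. See Liu \cite{L} for cylindrical cones.

Ding \cite{D} removed the smallness assumption of \cite{DX} for non-compact self-shrinkers, and he allowed a boundary. His theorem is the following.

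\begin{theorem}[Ding]\label{intro}
Let $X:M^n\to\R^{n+m}$ be a connected, non-compact, properly immersed self-shrinker whose boundary is compact or empty. If
\begin{equation}\label{Bn}
\lim_{R\to\infty}\int_{M\cap(B_{2R}\setminus B_R)}|B|^n\,d\mu=0,
\end{equation}
then $X(M)$ lies in an $n$-plane through the origin. If $\partial M=\emptyset$, then $X$ is an isometry onto this plane.
\end{theorem}

Connectedness is implicit in \cite{D}; without it the theorem applies to each non-compact component.

The proof in \cite{D} obtains curvature decay from a version of Ecker's $\epsilon$-regularity theorem \cite{E}. It then proves uniqueness of the tangent cone at infinity and a lower volume bound, writes an end as a graph over a plane, and applies the backward uniqueness theorem of \cite{ESS}. One can quote \cite{W,Be,Kh} in the last step instead. The asymptotic plane must then still be constructed, and the main difficulty remains inside the quoted theorem.

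We avoid both the asymptotic plane and these theorems by working with the map $u=|X|H$ on $M$ itself. Point selection gives $|X||B|\to0$, so $u$ tends to zero at infinity. We then show that the flux of an explicit vector field, built from $u$ and a parameter $\tau$, is monotone. The flux has no positive limit at infinity, and letting $\tau\to\infty$ gives $u=0$ outside a ball. Apart from textbook facts, we quote only the evolution inequalities for $|B|^2$ and $|\na B|^2$, and unique continuation from an open set for a scalar elliptic equation.

The statement that gives $u=0$, Theorem \ref{uc}, is a variant of \cite[Theorem 1.2]{Be}, and our contribution there is the proof. The idea of a monotone Rellich-type flux for a weighted solution, with a large parameter in the weight, is due to Kato \cite{K}, who used it for the reduced wave equation. Here the drift term allows the weight to be \emph{bounded} for each $\tau$. This is why we need no cutoff and no preliminary proof of rapid decay. The use of the flow $\sqrt{-t}M$ to obtain curvature decay comes from \cite{D}, and point selection is a standard device, as in \cite{CS,E}.

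\section{Preliminary}

Throughout, $X:M^n\to\R^{n+m}$ is a proper non-compact immersion with compact, possibly empty, boundary, and
\begin{equation}\label{ss}
H=-\tfrac12X^N.
\end{equation}
By elliptic regularity it is smooth in the interior. Subsets of $\R^{n+m}$ are identified with their preimages in $M$. Put
$$r=|X|,\qquad Z=X^T=r\na r,\qquad E_R=\{r\ge R\},\qquad S_R=\{r=R\},$$
and fix $R_0\ge1$ such that $r<R_0$ on $\partial M$. Let $\{e_i\}$ be a local orthonormal frame of $M$ and $B_{ij}=B(e_i,e_j)$. Repeated indices are summed, and $\na^N$ is the normal connection.

For a map $u:M\to\R^k$ we write $Du$ for its differential and $u_i=D_{e_i}u$. The operators $\De$ and
$$\LL=\De-\tfrac12D_Z$$
act on each component. In particular $DH$ and $\LL H$ refer to $H$ as a map into $\R^{n+m}$.

Differentiating $X=Z-2H$ and separating tangential and normal parts gives
\begin{equation}\label{first}
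\na_{e_i}Z=e_i-2\lan H,B_{ij}\ran e_j,\qquad \na^N_{e_i}H=\tfrac12B(e_i,Z).
\end{equation}
Thus $\dv Z=n-2|H|^2$, while $|Z|^2=r^2-4|H|^2$. It follows that $\LL r^2=2n-r^2$ and, where $r>0$,
\begin{equation}\label{Lr}
\LL r=-\frac r2+\frac{n-|\na r|^2}{r},\qquad
\dv(r^{-n}Z)=-2r^{-n}\Big(1-\frac{2n}{r^2}\Big)|H|^2.
\end{equation}
Also $\LL X=H-\frac12Z=-\frac12X$. The next lemma is the usual equation for $H$ (see \cite{CM,DX}), written in Euclidean components.

\begin{lemma}\label{LH}
We have $\big|\LL H-\frac12H\big|\le2|B|^2|H|+2|B||DH|$.
\end{lemma}

\begin{proof}
We compute at a point where $\na e_i=0$. By \eqref{first} and the Codazzi equation,
$$\na^N_{e_i}\na^N_{e_i}H=\tfrac12\na^N_ZH+\tfrac12H-\lan H,B_{ij}\ran B_{ij}.$$
From $D_{e_i}H=\na^N_{e_i}H-\lan H,B_{ij}\ran e_j$, the Codazzi equation and \eqref{first} we get
\begin{align*}
\De H&=\na^N_{e_i}\na^N_{e_i}H-\lan H,B_{ij}\ran B_{ij}-2\lan\na^N_{e_i}H,B_{ij}\ran e_j-\lan H,\na^N_{e_j}H\ran e_j,\\
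\tfrac12D_ZH&=\tfrac12\na^N_ZH-\lan H,\na^N_{e_j}H\ran e_j.
\end{align*}
Hence $\LL H=\frac12H-2\lan H,B_{ij}\ran B_{ij}-2\lan\na^N_{e_i}H,B_{ij}\ran e_j$, and the lemma follows.
\end{proof}

\section{Unique continuation at infinity for self-shrinkers}

In this section we assume that $r|B|$ is bounded on $E_{R_0}$. Then \eqref{first} gives
\begin{equation}\label{cone}
\na Z=\mathrm{Id}+O(r^{-2}),\qquad |Z|^2=r^2\big(1+O(r^{-4})\big).
\end{equation}
Choose $R_1\ge\max\{R_0,2n\}$ so that $|Z|\ge r/2$ on $E_{R_1}$. For $\rho\ge R_1$ the set $S_\rho$ is a closed hypersurface of $M$ with unit normal $\nu=Z/|Z|$. By \eqref{Lr} we have $\dv(r^{-n}Z)\le0$ on $E_{R_1}$, so the divergence theorem yields
\begin{equation}\label{area}
\int_{S_\rho}|Z|\le C\rho^n\qquad\text{for }\rho\ge R_1.
\end{equation}

\begin{theorem}\label{uc}
Suppose that $r|B|$ is bounded on $E_{R_0}$. Let $u:E_{R_0}\to\R^k$ be a smooth map such that, for some constant $C$,
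\begin{equation}\label{hyp}
|\LL u|\le C\big(r^{-2}|u|+r^{-1}|Du|\big),\qquad |Du|\le Cr^{-1},\qquad \lim_{\rho\to\infty}\sup_{S_\rho}|u|=0.
\end{equation}
Then $u$ vanishes on $E_R$ for some $R$.
\end{theorem}

\begin{proof}
We work on $E_{R_1}$ with a parameter $\tau\ge1$. All constants $C$, and those implied by $O(\cdot)$, are independent of $\tau$.

Define $\beta=\beta(r)>0$ by
$$\beta^2+\tfrac12\beta=\tau r^{-3}.$$
Then $\beta\le2\tau r^{-3}$ and $\beta\le\sqrt\tau\,r^{-3/2}$. Differentiating the equation gives $|r\beta'|\le3\beta$. Put
$$\phi=-\int_r^\infty s\beta(s)\,ds\le0,\qquad v=e^\phi u,\qquad W=\tau r^{-3}|Z|^2,\qquad Q=|Dv|^2+W|v|^2.$$
Since $\na\phi=\beta Z$, we have $|\na\phi|^2+\frac12D_Z\phi=W$ and $\De\phi=O(\beta)$. From \eqref{cone} we get $D_Z|Z|^2=(2+O(r^{-2}))|Z|^2$. Together with $r/2\le|Z|\le r$, this gives
\begin{equation}\label{W}
\frac{\tau}{4r}\le W\le\frac\tau r,\qquad D_ZW=\big(-1+O(r^{-2})\big)W,\qquad \beta+r^{-2}\le\frac{4\sqrt W}{r}.
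\end{equation}
Expanding $\LL u=\LL(e^{-\phi}v)$, we find
\begin{equation}\label{eqv}
\De v+Wv=\big(\tfrac12+2\beta\big)D_Zv+F,\qquad F=e^\phi\LL u+(\De\phi)v.
\end{equation}
Since $e^\phi|Du|\le|Dv|+r\beta|v|$, \eqref{hyp} and \eqref{W} imply
\begin{equation}\label{F}
|F|\le C\big(r^{-1}|Dv|+(\beta+r^{-2})|v|\big)\le Cr^{-1}\sqrt Q.
\end{equation}

Now consider the vector field
$$Y=2\lan D_Zv,v_i\ran e_i+\big(W|v|^2-|Dv|^2\big)Z.$$
In its divergence the two terms $\pm2\lan\na^2v(Z,e_i),v_i\ran$ cancel. By \eqref{cone}, \eqref{W} and \eqref{eqv},
\begin{align*}
\dv Y&=2\lan D_Zv,\De v+Wv\ran+2\lan\na_{e_i}Z,e_j\ran\lan v_i,v_j\ran+\big(W|v|^2-|Dv|^2\big)\dv Z+(D_ZW)|v|^2\\
&=(1+4\beta)|D_Zv|^2+2\lan D_Zv,F\ran+(2-n)|Dv|^2+(n-1)W|v|^2+O(r^{-2})Q.
\end{align*}
Let $a=r^{1-n}e^{-1/r}$. Then $\na\log a=(1-n+r^{-1})r^{-2}Z$, so
$$\lan\na\log a,Y\ran=O(r^{-2})|D_Zv|^2+\big(1-n+r^{-1}\big)\big(W|v|^2-|Dv|^2\big)+O(r^{-4})Q.$$
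We add these two identities. By \eqref{F} we have $2|\lan D_Zv,F\ran|\le\frac12|D_Zv|^2+Cr^{-2}Q$, and therefore
$$a^{-1}\dv(aY)\ge\Big(\frac12-\frac C{r^2}\Big)|D_Zv|^2+\Big(1-\frac1r\Big)|Dv|^2+\frac1rW|v|^2-\frac C{r^2}Q.$$
The right side is nonnegative on $E_R$ for some $R\ge R_1$ \emph{independent of $\tau$}. Let $D^S$ denote the differential along $S_\rho$. By the divergence theorem, the flux
$$\Psi(\rho)=\int_{S_\rho}\lan aY,\nu\ran=a(\rho)\int_{S_\rho}|Z|\big(W|v|^2+|D_\nu v|^2-|D^Sv|^2\big)$$
is nondecreasing for $\rho\ge R$.

For fixed $\tau$ we have $|v|\le|u|$ and $|Dv|\le|Du|+2\tau r^{-2}|u|\le C\tau r^{-1}$. So \eqref{area} and \eqref{W} give
$$\Psi(\rho)\le C\Big(\tau\sup_{S_\rho}|u|^2+\frac{\tau^2}{\rho}\Big).$$
The right side tends to $0$ as $\rho\to\infty$. Hence $\Psi(\rho)\le0$ for all $\rho\ge R$. As $\phi$ is constant on $S_\rho$, we may drop the term $|D_\nu v|^2$ and divide by $ae^{2\phi}$ to obtain
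$$\frac{\tau}{\rho^3}\int_{S_\rho}|Z|^3|u|^2\le\int_{S_\rho}|Z|\,|D^Su|^2\qquad\text{for all }\rho\ge R,\ \tau\ge1.$$
Neither integral depends on $\tau$. Letting $\tau\to\infty$ shows that $u=0$ on $S_\rho$ for every $\rho\ge R$.
\end{proof}

\section{Curvature decay and rigidity for self-shrinkers}

We use the standard interior gradient estimate for mean curvature flow (see \cite{EH} for hypersurfaces, and compare \cite[Theorem 3.2]{CY} for any codimension). Its proof is included in the appendix.

\begin{lemma}\label{interior}
Let $(\mathcal M_t)_{t\in[-1,0]}$ be a smooth immersed $n$-dimensional mean curvature flow in $\R^{n+m}$, and let $X_0\in\R^{n+m}$. Suppose that the part $\Omega$ of its space-time domain on which $|X-X_0|\le1$ is compact and does not meet $\partial\mathcal M_t$ for any $t$. If $|B|\le1$ on $\Omega$, then $|\na B|\le c_1$ on $\mathcal M_0\cap B_{1/2}(X_0)$, where $c_1=c_1(n,m)\ge1$.
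\end{lemma}

For the flow generated by a self-shrinker this has the following consequence.

\begin{lemma}\label{local}
Let $x\in M$, $R=r(x)\ge4R_0$ and $\La\ge2R_0$. Suppose that $r|B|\le\La$ on $\{R_0\le r\le(1+\La^{-1})R\}$. Then, with $c_2=c_2(n,m)$,
\begin{equation}\label{loc}
R^2|\na B|(x)\le c_2\La^2,\qquad
\Big(\frac{R|B|(x)}{\La}\Big)^{2n}\le c_2\int_{M\cap(B_{2R}\setminus B_{R/2})}|B|^n\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=R/(2\La)\le R/(4R_0)$, and consider the mean curvature flow $\mathcal M_t=\sqrt{-t}M$ for $-1-\rho^2\le t\le-1$. For these times $1\le\sqrt{-t}\le1+\rho\le R/(2R_0)$. If $y\in M$ and $|\sqrt{-t}X(y)-X(x)|\le\rho$, then $R/2\le\sqrt{-t}\,r(y)\le R+\rho$, and hence
$$R_0\le r(y)\le(1+\La^{-1})R.$$
So such pairs $(y,t)$ form a compact set away from the boundary. On this set the second fundamental form of $\mathcal M_t$ has norm
$$\frac{|B|(y)}{\sqrt{-t}}\le\frac{\La}{\sqrt{-t}\,r(y)}\le\frac1\rho.$$
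After translation in time and rescaling by $\rho^{-1}$, Lemma \ref{interior} gives
$$|B|\le\rho^{-1},\qquad|\na B|\le c_1\rho^{-2}\qquad\text{on }M\cap B_{\rho/2}(X(x)).$$
This proves the first inequality.

For the second, let $b=\rho|B|(x)\le1$; we may assume $b>0$. Let $U$ be the geodesic ball in $M$ about $x$ of radius $s=b\rho/(2c_1)\le\rho/2$. The gradient bound gives $|B|\ge b/(2\rho)$ on $U$. Parallel transport from $x$ along a minimizing geodesic in $U$ changes a unit vector, viewed in $\R^{n+m}$, by at most $s/\rho\le\frac12$. Hence the orthogonal projection $\pi:U\to T_xM$ satisfies $\frac12|V|\le|d\pi(V)|\le|V|$. Every segment of length less than $s/2$ starting at $\pi(x)$ therefore lifts to $U$. So $\mu(U)\ge\omega_n(s/2)^n$, where $\omega_n$ is the volume of the unit ball in $\R^n$, and
$$\int_U|B|^n\,d\mu\ge\Big(\frac b{2\rho}\Big)^n\omega_n\Big(\frac{b\rho}{4c_1}\Big)^n=\frac{\omega_n}{(8c_1)^n}\,b^{2n}.$$
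Since $b=R|B|(x)/(2\La)$ and $U\subset B_{2R}\setminus B_{R/2}$, the lemma follows.
\end{proof}

\begin{theorem}\label{decay}
If \eqref{Bn} holds, then $r|B|\to0$ as $r\to\infty$, and $r^2|\na B|$ is bounded on $E_{R_0}$.
\end{theorem}

\begin{proof}
Suppose first that $h=r|B|$ is unbounded on $E_{R_0}$. For large $L$, let $x$ maximize $(1-r/L)h$ on the compact set $\{R_0\le r\le L\}$. Put
$$R=r(x),\qquad d=1-R/L,\qquad\La=2h(x).$$
The maximum $d\,h(x)$ tends to infinity with $L$, and hence so do $\La$ and $R$. In particular $\La^{-1}\le d/2$ for large $L$. On $\{R_0\le r\le(1+\La^{-1})R\}$ we then have $1-r/L\ge d-\La^{-1}\ge d/2$, so $h\le\La$ there by the choice of $x$. Lemma \ref{local} gives
$$2^{-2n}\le c_2\int_{M\cap(B_{2R}\setminus B_{R/2})}|B|^n\,d\mu,$$
which contradicts \eqref{Bn} as $L\to\infty$.

Thus $h\le\La$ on $E_{R_0}$ for a fixed $\La\ge2R_0$. Now \eqref{loc} holds with this $\La$ at every $x\in E_{4R_0}$, and together with \eqref{Bn} it gives both assertions.
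\end{proof}

We can now prove Theorem \ref{intro}.

\begin{theorem}\label{main}
If $M$ is connected and satisfies \eqref{Bn}, then $X(M)$ lies in an $n$-plane $P$ through the origin. If moreover $\partial M=\emptyset$, then $X:M\to P$ is an isometry.
\end{theorem}

\begin{proof}
Let $u=rH$ on $E_{R_0}$. By Theorem \ref{decay}, $r|B|$ is bounded, $u\to0$ at infinity, and $|DH|\le|\na^NH|+|B||H|\le Cr^{-2}$. Hence $|Du|\le Cr^{-1}$. By \eqref{Lr},
$$\LL u=r\big(\LL H-\tfrac12H\big)+2D_{\na r}H+\frac{n-|\na r|^2}{r}H.$$
Lemma \ref{LH} and the inequality $r|DH|\le|Du|+|H|$ then give
$$|\LL u|\le C\big(r^{-1}|H|+|DH|\big)\le C\big(r^{-2}|u|+r^{-1}|Du|\big).$$
So Theorem \ref{uc} applies, and $H=0$ on $E_R$ for some $R\ge R_0$.

By \eqref{ss}, $X=Z$ on $E_R$. The flow $\psi_s$ of $Z$ is therefore defined on $\{r>R\}$ for all $s\ge0$, and $X\circ\psi_s=e^sX$. Since $r|B|$ is invariant under dilations, it is constant along the flow lines. It tends to zero at infinity, so $B=0$ on $\{r>R\}$. This open set is nonempty because $M$ is proper and non-compact. Any one of its components is mapped into an affine $n$-plane $P$, and $0\in P$ because $X$ is tangent there.

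For each vector $\xi\perp P$, the function $f=\lan X,\xi\ran$ satisfies $\LL f+\frac12f=0$ on $M$ and vanishes on an open set. By Aronszajn's theorem \cite{A}, a solution of a homogeneous linear second order elliptic equation with smooth real coefficients on a connected manifold is identically zero if it vanishes on a nonempty open set. Hence $f\equiv0$, and $X(M)\subset P$. If $\partial M=\emptyset$, then $X:M\to P$ is a proper local isometry. It is thus a covering map, and so an isometry.
\end{proof}

\section{Appendix}

We prove Lemma \ref{interior} by the usual Bernstein argument. Let $\partial_t$ be the time derivative along the normal motion. In any codimension there is a constant $c=c(n,m)$ such that (see \cite{AB})
\begin{align*}
(\partial_t-\De)|B|^2&\le-2|\na B|^2+c|B|^4,\\
(\partial_t-\De)|\na B|^2&\le-2|\na^2B|^2+c|B|^2|\na B|^2.
\end{align*}
Let $\eta=(1+t)(1-|X-X_0|^2)$. On $\Omega$ we have $0\le\eta\le1$ and $|\na\eta|\le2$. Since $(\partial_t-\De)|X-X_0|^2=-2n$, we also have $(\partial_t-\De)\eta\le2n+1$. Using $|B|\le1$ we obtain
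$$(\partial_t-\De)\big(\eta^2|\na B|^2\big)\le(c+4n+2)|\na B|^2-2\eta^2|\na^2B|^2+16\eta|\na B||\na^2B|\le c'|\na B|^2,$$
where $c'=c+4n+34$. Therefore
$$f=\eta^2|\na B|^2+c'|B|^2-(cc'+1)(1+t)$$
satisfies $(\partial_t-\De)f<0$ on $\Omega$. Its maximum on the compact set $\Omega$ is then attained at a point where $\eta=0$, so $f\le c'$. On $\mathcal M_0\cap B_{1/2}(X_0)$ we have $\eta\ge\frac34$, and hence $|\na B|^2\le\frac{16}9(c'+cc'+1)$ there. \qed

\end{document}
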